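\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\roman*),topsep=2pt,itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newenvironment{claimproof}{\par\noindent\emph{Proof of Claim~\thetheorem:}}{\hfill$\blacksquare$\par\medskip}
\newcommand{\oct}{\operatorname{oct}}
\newcommand{\B}{\mathcal{B}}

\title{Recognising cycle-conformal graphs in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with a perfect matching is \emph{cycle-conformal} if it still has one after the vertices of any even cycle are deleted. These graphs have been characterised within several classes, among them the planar and the claw-free graphs. For general graphs their recognition was not known to lie in $\mathsf{NP}$, as Dalwadi, Pause, Diwan, and Kothari [DMTCS, 2025] and Gorsky and Kuske [arXiv, 2026] point out.

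We show that cycle-conformal graphs can be recognised in polynomial time, with no restriction on the input. This follows from a structure theorem. The matching covered, cycle-conformal graphs are exactly the graphs obtained by two elementary operations from complete graphs of even order and from the members of the class whose treewidth is below an absolute constant. In particular, the only highly connected ones are $K_{2n}$, $K_{n,n}$, and $K_{n,n}$ with one edge added to each colour class.

Our main tool is a procedure that covers a separator with an even cycle while controlling the parity of the part that is cut off.
\end{abstract}

\section{Introduction}\label{sec:intro}

A cycle $C$ of a graph $G$ is \emph{conformal} if $G-V(C)$ has a perfect matching. Conformal even cycles are the cycles along which one perfect matching can be changed into another. They start ear decompositions, and they are the cycles constrained by a Pfaffian orientation. A graph is \emph{cycle-conformal} if it has a perfect matching and no even cycle fails to be conformal. The study of this property reduces to \emph{matching covered} graphs, the connected graphs on at least four vertices in which each edge belongs to a perfect matching.

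A single cycle certifies that a graph is not cycle-conformal, so recognition lies in co-$\mathsf{NP}$. Dalwadi, Pause, Diwan, and Kothari~\cite{DPDK} open their paper with this decision problem and note that it is not known to lie in $\mathsf{NP}$. Progress has so far been made one class at a time. The matching covered, cycle-conformal graphs were characterised by Guo and Zhang in the planar bipartite case~\cite{GZ}, by Zhang, Wang, Yuan, Ng, and Cheng in the claw-free case~\cite{ZWYNC}, and by Dalwadi et al.\ in the planar case~\cite{DPDK}. Gorsky and Kuske~\cite{GK} then settled the Pfaffian bipartite and the cubic bipartite cases. These results leave most non-bipartite graphs untouched, and already the planar ones give rise to four infinite families~\cite{DPDK}.

\paragraph{Our results.}
We settle the recognition problem for all graphs.

\begin{theorem}\label{thm:algorithm}
There is a polynomial-time algorithm that decides whether a given graph is cycle-conformal.
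\end{theorem}

Behind the algorithm is a description of the whole class by two operations. For the first, let $G_1$ and $G_2$ be matching covered graphs that have exactly an edge $uv$ and its ends in common, and let $G_2$ be bipartite. We call both $G_1\cup G_2$ and $(G_1\cup G_2)-uv$ an \emph{edge sum} of $G_1$ and $G_2$.

For the second, a \emph{biclique piece of order $p$} in $G$ is a pair $(A,B)$ of disjoint sets of $p$ vertices each, for which there are four further distinct vertices $a_1,a_2,b_1,b_2$ with
\[
N(a)=B\cup\{b_1,b_2\}\ \text{ for all } a\in A
\qquad\text{and}\qquad
N(b)=A\cup\{a_1,a_2\}\ \text{ for all } b\in B .
\]
To \emph{inflate} the piece is to add one new vertex to $A$ and one to $B$, with the edges prescribed by these equations.

\begin{theorem}\label{thm:structure}
There is a constant $w$ with the following property. A graph is matching covered and cycle-conformal if and only if it can be constructed from
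\begin{enumerate}
\item complete graphs $K_{2n}$ with $n\ge2$, and
\item matching covered, cycle-conformal graphs of treewidth at most $w$
\end{enumerate}
by taking edge sums and inflating biclique pieces of order at least $8$.
\end{theorem}

Thus complete graphs and complete bipartite graphs are the only sources of large treewidth in the class. We do not list the graphs in~ii), and the constant $w$ from our proof is very large. For highly connected graphs the description becomes explicit. Let $K_{n,n}^{+}$ be $K_{n,n}$ with one edge added inside each colour class.

\begin{corollary}\label{cor:connected}
There is a constant $k$ such that a $k$-connected, matching covered graph is cycle-conformal if and only if it is $K_{2n}$, $K_{n,n}$, or $K_{n,n}^+$ for some $n$.
\end{corollary}

The proof rests on a parity obstruction. Suppose that two even cycles both contain all neighbours of a set $D$, and that one avoids $D$ while the other uses an odd number of its vertices. Then one of the two is not conformal. We construct such cycles whenever a connected set is separated from a large wall by a bounded number of vertices, but not by four. This forces a cycle-conformal graph of large treewidth to have a highly connected core. If the core has a separator, we try to delete a path through it, one vertex at a time, until the connectivity has dropped to a constant and the same construction applies. This fails only if the core is close to a complete or a complete bipartite graph, and those cases can be analysed exactly.

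\paragraph{Related work.}
Odd components enclosed by an even cycle are also the obstruction in the planar and Pfaffian cases~\cite{DPDK,GK}, where the enclosure comes from a plane drawing. Several of our tools are variants of known ones. Lemma~\ref{lem:bipmesh} is a polynomial version of a special case of a theorem of Thomassen~\cite{Tho88}. Our closed sets are essentially the important separators of Marx~\cite{Marx}. Lemma~\ref{lem:routing} combines the idea of rooted grid minors~\cite{MSW} with the use of odd paths attached to a bipartite structure, as in~\cite{Reed,GGRSV}. Lemma~\ref{lem:stability} is an approximate form of a theorem of Watkins and Mesner~\cite{WM}, and its proof uses the exchange argument of Chv\'atal and Erd\H{o}s~\cite{CE} (see~\cite{Har} for related results). We prove each of these statements in the form in which we need it.

\paragraph{A note on terminology.}
We use the name \emph{cycle-conformal} from~\cite{GK}. The same property is called \emph{cycle-extendable} in~\cite{DPDK} and \emph{cycle-nice} in~\cite{ZWYNC}.

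\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} collects the results that we cite, and Section~\ref{sec:operations} treats the two operations. In Section~\ref{sec:sealing} we build non-conformal cycles from separators. Section~\ref{sec:stability} is about cycles through prescribed vertices. These tools are combined in Section~\ref{sec:large}, which ends with the proofs of the three statements above. Section~\ref{sec:conclusion} discusses open problems.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and simple. We identify a component with its vertex set and write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. The length of a path or cycle $P$ is $\|P\|$, and $xPy$ is the subpath of $P$ from $x$ to $y$. A \emph{linear forest} is a disjoint union of paths, and its \emph{ends} are the ends of these paths. A path \emph{through} a set $D$ has both ends in $N(D)$ and a non-empty interior contained in $D$. Colourings take values in $\mathbb Z_2$, and we call the two colours white and black. We write $\oct(H)$ for the least number of vertices whose deletion makes $H$ bipartite.

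A cycle $C$ is \emph{bad} in $H$ if it is even and $H-V(C)$ has a component of odd order. Cycle-conformal graphs have no bad cycles. Recall that matching covered graphs are $2$-connected. In a $2$-connected non-bipartite graph, any two vertices are joined by paths of both parities, and so every edge lies on an odd cycle.

\begin{observation}\label{obs:tree}
If $D$ is a connected vertex set, then $N(D)$ can be split into two parts such that any two vertices in the same part are joined by an even path through $D$.
\end{observation}

To see this, attach the vertices of $N(D)$ as leaves to a spanning tree of $D$ and use the bipartition of the resulting tree.

\paragraph{Fans and linkages.}
For $v\notin X$, a \emph{$v$-$X$-fan} is a union of $v$-$X$-paths, its \emph{legs}, that pairwise share only $v$. Its \emph{ends} are its vertices in $X$.

\begin{proposition}[Dirac~\cite{Dir}, Perfect~\cite{Per}]\label{prop:fan}
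Let $H$ be $k$-connected, where $k\ge2$. Then any $k$ vertices of $H$ lie on a cycle. If $|X|\ge k$, then the ends of any $v$-$X$-fan with at most $k$ legs are among the ends of a $v$-$X$-fan with $k$ legs.
\end{proposition}

\begin{proposition}[Kawarabayashi and Reed~\cite{KR}, improving Thomassen~\cite{Tho01}]\label{prop:linked}
In a $50k$-connected graph $H$, any $k$ disjoint pairs of vertices can be joined by disjoint paths. If $\oct(H)\ge4k$, then the parities of the paths can be prescribed.
\end{proposition}

\begin{corollary}\label{cor:cycle}
Let $H$ be $51q$-connected. Let $\Pi$ be a non-empty linear forest, not necessarily contained in $H$, that has all its ends and at most $q$ of its vertices in $H$. Then $H\cup\Pi$ has a cycle containing $\Pi$. If $\oct(H)\ge5q$, then its parity can be prescribed.
\end{corollary}
\begin{proof}
Extend each isolated vertex of $\Pi$ by an edge to a private new neighbour, delete the internal vertices of $\Pi$ from $H$, and apply Proposition~\ref{prop:linked}.
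\end{proof}

An \emph{$A$-path} is a non-trivial path that meets $A$ exactly in its ends. Every odd path with both ends in $A$ contains an odd $A$-path.

\begin{proposition}[Geelen, Gerards, Reed, Seymour, and Vetta~\cite{GGRSV}]\label{prop:oddpaths}
For every vertex set $A$ of a graph, there are $k+1$ disjoint odd $A$-paths, or some set of at most $2k$ vertices meets all odd $A$-paths.
\end{proposition}

\paragraph{Subdivisions.}
The first of the next two results is the polynomial grid theorem, combined with the fact that every planar graph is a minor of a grid of linear side length~\cite{RST}.

\begin{proposition}[Chekuri and Chuzhoy~\cite{CC}]\label{prop:grid}
There is a polynomial $f$ such that every graph of treewidth at least $f(n)$ contains a subdivision of every planar graph with $n$ vertices and maximum degree at most three.
\end{proposition}

\begin{proposition}[Kostochka and Pyber~\cite{KP}]\label{prop:KP}
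For all $t$ and $\varepsilon>0$ there is a constant $\gamma$ such that every graph with $n$ vertices and at least $\gamma n^{1+\varepsilon}$ edges contains a subdivision of $K_t$ with at most $\gamma$ vertices.
\end{proposition}

\paragraph{Hamiltonian cycles.}
The second statement below is a special case of the degree condition in~\cite{MM}.

\begin{proposition}[Ghouila-Houri~\cite{GH}, Moon and Moser~\cite{MM}]\label{prop:ham}
\leavevmode
\begin{enumerate}
\item A digraph on $n\ge3$ vertices with all in-degrees and out-degrees at least $n/2$ has a directed Hamiltonian cycle.
\item A bipartite graph with $n$ vertices in each colour class is Hamiltonian if all degrees exceed $20$ and at most $20$ vertices have degree at most $n/2$.
\end{enumerate}
\end{proposition}

\paragraph{Matching theory.}
The \emph{cover graph} of $G$ arises by deleting all edges that lie in no perfect matching.

\begin{proposition}[Gorsky and Kuske~\cite{GK}]\label{prop:cover}
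A graph $G$ with a perfect matching is cycle-conformal if and only if all components of its cover graph are cycle-conformal and no even cycle of $G$ uses an edge outside the cover graph. The cover graph can be computed, and the second condition tested, in polynomial time.
\end{proposition}

\section{Edge sums and biclique pieces}\label{sec:operations}

A matching covered graph $G$ is \emph{reducible} if it has a separator $\{u,v\}$ such that $G-\{u,v\}$ has a component $D$ of even order for which $G[D\cup\{u,v\}]+uv$ is bipartite. Otherwise $G$ is \emph{reduced}.

\begin{lemma}\label{lem:sum}
Every reducible graph is an edge sum of two smaller graphs. An edge sum $G$ of $G_1$ and $G_2$ is matching covered, and it is cycle-conformal if and only if $G_1$ and $G_2$ are.
\end{lemma}
\begin{proof}
Let $u,v,D$ witness that $G$ is reducible. Each perfect matching of $G$ matches both or neither of $u,v$ into $D$. It therefore induces perfect matchings of $(G-D)+uv$ and $G[D\cup\{u,v\}]+uv$, with $uv$ added where needed. As $u$ has neighbours on both sides of the separator, $uv$ occurs in such a matching in both graphs. So both are matching covered.

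Now let $G$ be an edge sum at $uv$ and put $D_i=V(G_i)\setminus\{u,v\}$. Each $G_i$ has a perfect matching that contains $uv$ and one that does not. Hence $G_i[D_i]$ and $G_i-uv$ have perfect matchings, and there is an odd $u$-$v$-path through $D_i$. Let $\{i,j\}=\{1,2\}$ and $X\subseteq V(G_i)$. A perfect matching of $G_i-X$ yields one of $G-X$: replace $uv$ by a perfect matching of $G_j-uv$ if $uv$ is used, and add one of $G_j[D_j]$ if not. The converse holds as in the first paragraph, since $|D_j|$ is even.

With $X=\emptyset$ we see that every edge of $G$ other than $uv$ lies in a perfect matching. So does $uv$, if present. Moreover, a cycle of $G$ that lies in $G_i$ is conformal in $G$ if and only if it is conformal in $G_i$.

Since $G_2$ is bipartite, the other even cycles of $G$ are the unions $P_1\cup P_2$ of odd $u$-$v$-paths through $D_1$ and $D_2$. Such a cycle is conformal if and only if $P_i+uv$ is conformal in $G_i$ for both $i$. Every even cycle of $G_i$ containing $uv$ occurs in this way.
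\end{proof}

\begin{lemma}\label{lem:inflate}
Let $G'$ arise from $G$ by inflating a biclique piece of order at least $8$. Then $G$ is matching covered and cycle-conformal if and only if $G'$ is.
\end{lemma}
\begin{proof}
Let $(A,B)$ be the piece in $G'$, with new vertices $a'\in A$ and $b'\in B$. Permutations of $A$ and of $B$ are automorphisms, so deleting any one vertex from each set gives a copy of $G$. Perfect matchings of $G$ extend by $a'b'$, and each perfect matching of $G'$ has at least two edges between $A$ and $B$. Thus $G$ is matching covered if and only if $G'$ is.

Let $C$ be a non-conformal even cycle of $G$. If $C$ meets the piece, say in an edge $xy$ with $x\in A$, replace $xy$ by the path $xb'a'y$. The new even cycle leaves the same graph in $G'$ as $C$ does in $G$. If $C$ avoids the piece, then it is not conformal in $G'$ either. Indeed, a perfect matching of $G'-V(C)$ would have an edge between $A$ and $B$, which we could take to be $a'b'$.

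Conversely, let $C$ be a non-conformal even cycle of $G'$. If it misses a vertex of $A$ and a vertex of $B$, we may assume that these are $a'$ and $b'$, and then $C$ is not conformal in $G$. So let $A\subseteq V(C)$, say. The part of $C$ in $A\cup B$ is all of $C$ or consists of at most four paths. As $|A|\ge9$, it contains a path $xb'a'y$, up to symmetry. Replacing this path by $xy$ gives a non-conformal even cycle of $G$.
\end{proof}

\section{Separators and bad cycles}\label{sec:sealing}

An \emph{$r$-mesh} is the union of $r$ disjoint paths, its \emph{rows}, and $r$ disjoint paths, its \emph{columns}, such that each row meets each column in a path, each row meets the columns in their order from left to right, and each column meets the rows in their order. Walls and subdivided grids provide examples. To \emph{trim} a graph is to delete vertices of degree one for as long as possible. If we keep at least two rows and two columns of a mesh and trim, we obtain a $2$-connected graph with a vertex in each of the remaining intersections.

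\begin{lemma}\label{lem:bipmesh}
There is a polynomial $g$ such that every graph of treewidth at least $g(r)$ contains a bipartite $r$-mesh as a subgraph.
\end{lemma}
\begin{proof}
Let $\Omega$ be a $2$-connected wall with $O(r^2)$ vertices that contains an $r$-mesh. Replace each edge $xy$ of $\Omega$ by a new copy of $\Omega$, joining $x$ and $y$ to two distinct vertices of degree two on its outer face. The result is planar, has maximum degree three, and has $O(r^4)$ vertices. Take a subdivision of it by Proposition~\ref{prop:grid}. If one of the subdivided copies is bipartite, we are done. Otherwise each copy can be crossed with either parity, and we find a subdivision of $\Omega$ in which all edges become even paths.
\end{proof}

For the rest of this section, $H$ is a graph with a fixed bipartite $r$-mesh. If $|S|<r$, then all rows and columns avoiding $S$ lie in one component of $H-S$, which we denote by $\beta(S)$. We apply $\beta$ only to sets of fewer than $r$ vertices. Any two sets $\beta(S)$ and $\beta(T)$ intersect. If $|Z|\le r-2$, then $\B(Z)$ is the block of $H-Z$ that contains the trimmed union of the rows and columns avoiding $Z$.

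We say that $S$ \emph{shields} $T$ if $T\cap\beta(S)=\emptyset$, which is equivalent to $\beta(S)\subseteq\beta(T)$. We say that $T$ \emph{cuts off} $L$ if $L$ is disjoint from $T\cup\beta(T)$. The subset $N(\beta(S))$ of $S$ satisfies $\beta(N(\beta(S)))=\beta(S)$. Consequently,
\begin{equation}\label{eq:cutoff}
\begin{gathered}
\text{if $S$ shields $T$, then $N(\beta(S))\subseteq T\cup\beta(T)$,}\\
\text{and $N(\beta(S))$ cuts off every set that $T$ cuts off.}
\end{gathered}
\end{equation}
A set $S$ is \emph{linked} if no smaller set shields it, and \emph{closed} if no other set of size at most $|S|$ shields it. A closed set is linked and equals $N(\beta(S))$. A \emph{closure} of $U$ is a set $S$ shielding $U$ with $|S|$ minimum and, subject to this, with $\beta(S)$ minimal.

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}
\item Every closure is closed.
\item Let $S$ be a closure of a linked set $U$. Then $|S|=|U|$, and there are disjoint paths $P_u$ for $u\in U$ such that $P_u$ runs from $u$ to $S$ and $P_u-u$ lies in $\beta(U)\setminus\beta(S)$.
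\item If $S$ is closed and $v\in\beta(S)$, then $S\cup\{v\}$ is linked.
\item If $S$ is closed and shields $Z$, and $|S|+|Z|+2\le r$, then $S\setminus Z\subseteq V(\B(Z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
i) Let $S$ be a closure of $U$, and let $S'$ shield $S$ with $|S'|\le|S|$. Then $S'$ shields $U$, so $|S'|=|S|$ and $\beta(S')=\beta(S)$. As their size is minimum, both sets equal $N(\beta(S))$.

ii) Clearly $|S|=|U|$. A set $S'$ meeting all $U$-$S$-paths shields $U$. Indeed, if $u\in U\cap\beta(S')$, then $\beta(S')$ contains a path from $u$ to $\beta(S)$, and this path meets $S$. So Menger's theorem gives $|U|$ disjoint $U$-$S$-paths. They avoid $\beta(S)$. A non-trivial one ends in $S\setminus U\subseteq\beta(U)$, and so it lies in $\beta(U)$ apart from its first vertex.

iii) A smaller set shielding $S\cup\{v\}$ would equal $S$, but $v\in\beta(S)$.

iv) Let $s\in S\setminus Z$. It has a neighbour in $\beta(S)$, which avoids $Z$ and meets $\B(Z)$. If $s$ is not in $\B(Z)$, then all paths from $s$ to $\B(Z)$ in $H-Z$ pass through one vertex $y\neq s$. Put $S'=(S\setminus\{s\})\cup\{y\}$, and take a vertex $x$ of $\B(Z)$ on a row avoiding $S\cup Z\cup\{y\}$. As $S$ is closed, $S'$ does not shield $S$, so $H-S'$ has an $s$-$x$-path. After its first vertex this path lies in $\beta(S)$. It thus avoids both $Z$ and $y$, a contradiction.
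\end{proof}

Our next lemma joins paths ending in a linked set into one cycle. Let $M$ be a non-empty set of disjoint pairs of vertices of $S$, viewed as new edges. A \emph{completion} of $M$ is a union of disjoint paths through $\beta(S)$ that forms a single cycle together with $M$.

\begin{lemma}\label{lem:routing}
Let $S$ be linked, with $1\le|S|\le k$ and $r\ge200k^3$.
\begin{enumerate}
\item There is a map $\chi\colon S\to\mathbb Z_2$ such that every $M$ has a completion whose number of edges is $\sum_{s\in V(M)}\chi(s)$ modulo $2$.
\item Every $M$ has completions of both parities, or $\B(Z)$ is bipartite for some $Z$ with $|Z|\le7k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Discard the rows and columns that meet $S$, and properly colour the remaining mesh. Form $19k^2$ disjoint \emph{bands} of $9k$ consecutive rows. On each of these rows choose a white \emph{terminal} on the subpath from its first vertex in column $9k+1$ to its first vertex in column $9k+2$. The columns after these two are the \emph{right columns}. Let $A_i$ be the set of terminals of band $i$. Let $W_i$ consist of the rows of band $i$ up to their terminals and of the parts of the first $9k$ columns within the band, trimmed without deleting terminals. Let $W_i^+$ be $W_i$ together with the parts of these rows to the right of the terminals. The graphs $W_i^+$ are connected and pairwise disjoint. Put
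\[H_i=H[S\cup\beta(S)]-\bigl(V(W_i)\setminus A_i\bigr).\]

We make two observations. First, any non-empty set of disjoint pairs in $A_i$, viewed as edges, extends to a single cycle by $A_i$-paths in $W_i$, all of which are even. To see this, call the rows of the paired terminals \emph{active} and follow them leftwards, one column at a time. As long as there are at least two paths, some two consecutive active rows belong to different paths. Join them along the current column and make them inactive. Finally join the last two active rows.

Second, given sets $Z_i$ of size at most $d$ for $i\in I$, there is a set $I'\subseteq I$ with $|I'|\ge|I|/(2d+1)$ such that $Z_i$ avoids $W_j^+$ for all distinct $i,j\in I'$. This holds because a digraph with out-degrees at most $d$ is $(2d+1)$-colourable. We call such a set $I'$ \emph{free}.

Call $i$ \emph{good} if $H_i$ contains $|S|$ disjoint $S$-$A_i$-paths. Suppose that $4k^2$ indices are not good. For each of them let $Z_i$ separate $S$ from $A_i$ in $H_i$, with $|Z_i|<|S|$. Take a free set $I'$ of size $k+1$. A set of fewer than $|S|$ vertices separating $S$ from $\bigcup_{j\in I'}W_j^+$ would shield $S$, so there are $|S|$ disjoint paths from $S$ to this union, each meeting it only in its last vertex. For some $i\in I'$ none of them ends in $W_i^+$, and then they all lie in $H_i$. One of them avoids $Z_i$. It ends in some $W_j^+$, which avoids $Z_i$ as well. A right column and a row of band $i$ that avoid $Z_i$ now lead on to $A_i$, a contradiction.

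Hence at least $15k^2$ indices are good. For i), fix a good $i$ and the corresponding paths, and let $\chi(s)$ be the parity of the path starting in $s$. The first observation gives the completions.

For ii), suppose first that $H_i$ has $k+1$ disjoint odd $A_i$-paths for some good $i$. Choose the disjoint $S$-$A_i$-paths with as few edges outside these odd paths as possible. Some odd path $Q$ has neither of its ends on an $S$-$A_i$-path. If $Q$ met these paths at all, we could follow $Q$ from an end to the first such vertex and reroute the path found there along $Q$. This would save an edge outside the odd paths. So $Q$ is disjoint from the $S$-$A_i$-paths. We can therefore complete every $M$ both with and without $Q$, which gives both parities.

Otherwise Proposition~\ref{prop:oddpaths} gives, for each good $i$, a set $Z_i$ of at most $2k$ vertices meeting all odd $A_i$-paths in $H_i$. As $15k^2\ge3(4k+1)$, there is a free set of three good indices, which we name $1,2,3$. Put $Z=S\cup Z_1\cup Z_2\cup Z_3$ and suppose that $\B(Z)$ is not bipartite. This block contains a cycle of $W_1$. So it contains a path between two vertices of $W_1$ whose parity disagrees with the colouring of the mesh. Split this path at its vertices in $W_1\cup W_2\cup W_3$. One part $Q$ still has the wrong parity, and $Q$ avoids one of the three graphs, say $W_3$.

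Take the union of $W_1^+$, $W_2^+$, two right columns avoiding $Z_3$, and two rows of band $3$ avoiding $Z_3$, the latter from their terminals rightwards. Join a new black vertex $\alpha$ to these two terminals and trim. The resulting graph is $2$-connected, properly coloured, and contains $W_1\cup W_2$. Its union with $Q$ is $2$-connected and not bipartite, so $\alpha$ lies on an odd cycle. This yields an odd $A_3$-path in $H_3-Z_3$, a contradiction.
\end{proof}

We now come to the central construction. A \emph{frame} for $S$ is a possibly empty linear forest $F$ in $H-\beta(S)$ whose components are non-trivial and have both ends in $S$. Its \emph{weight} with respect to a colouring $\chi$ of its ends is
\[\omega_\chi(F)=|E(F)|+\sum_{s\text{ end of }F}\chi(s)\ \in\mathbb Z_2 .\]
A \emph{configuration} $(S,F,L)$ consists of a linked set $S$, a frame $F$ for $S$, and a connected set $L$ that is cut off by $S$, avoids $F$, and has five chosen neighbours in $S\setminus V(F)$. These are its \emph{marks}.

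To \emph{close} a configuration, replace $S$ by a closure and take the paths $P_u$ from Lemma~\ref{lem:closed}~ii). Extend $F$ by $P_u$ at each of its ends $u$. For each mark $u$ not on $F$, move the mark to the last vertex of $P_u$ and add the other vertices of $P_u$ to $L$. The result is again a configuration.

If $S$ is closed and $u\in S$, we can \emph{grow a sprout} at $u$. For this we choose a neighbour $v\in\beta(S)$ of $u$, add $v$ to $S$, and close, as Lemma~\ref{lem:closed}~iii) permits. The \emph{sprout} is the edge $uv$ followed by $P_v$. Its last vertex is its \emph{tip}, and in each later closing the sprout is extended at its tip. Thus tips always lie in $S$. Apart from their first vertices, sprouts are disjoint from each other and from $F$, $L$, and the marks.

\begin{lemma}\label{lem:sealing}
Let $(S,F,L)$ be a configuration with $|S|\le k$ and $r\ge200(8k)^3$.
\begin{enumerate}
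\item Some bad cycle contains $F$, or $\B(Z)$ is bipartite for some $Z$ with $|Z|\le14k$.
\item Suppose that $S$ shields a set $Z$ with $|Z|\le k$, that $\B(Z)$ has a proper colouring $\chi$ and contains the ends of $F$, and that $\omega_\chi(F)=0$. Then some bad cycle contains $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove both parts together, taking $Z=\emptyset$ and $\chi=0$ in the construction for i). After closing the configuration, we enlarge $F$ in two phases until it covers $S$. The set $\beta(S)$ only shrinks, so no vertex of $Z$ ever enters $S$. In ii), the ends of $F$ and all tips stay in $\B(Z)$ by Lemma~\ref{lem:closed}~iv). A path in $H-Z$ with both ends in $\B(Z)$ lies in this block and has weight $0$, so closing preserves $\omega_\chi(F)$.

In the first phase we consider each $z\in Z\setminus V(F)$ in turn and grow three sprouts at $z$, stopping early if $z$ is not in the current set $S$. Afterwards each $z\in(Z\cap S)\setminus V(F)$ has three sprouts. Two of them agree in the sum of their length and the colour of their tip. Their union is a path of weight $0$, and we add it to $F$ as a new component. All other sprouts are forgotten. Now $Z\cap S\subseteq V(F)$.

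In the second phase we repeat the following step while there is a vertex $u\in S\setminus V(F)$. Choose a neighbour $v\in\beta(S)$ of $u$, add $v$ to $S$, add the edge $uv$ to $F$ as a new component, and close. In ii) the new component then is a path in $H-Z$ with ends in $\B(Z)$, so its weight is $0$. Each step raises $|S|$ by one and the number of ends of $F$ by two. As all ends lie in $S$, the phase stops after at most doubling $|S|$.

We now have $S\subseteq V(F)$, with $|S|\le2k$ in i), and with $|S|\le8k$ and $\omega_\chi(F)=0$ in ii). A mark comes to lie on $F$ only when a new component is created at it, and then it moves no further. So the marks lie on five distinct new components $Q_1,\dots,Q_5$ of $F$. Let $D$ be the component of $H-V(F)$ containing $L$. It is disjoint from $\beta(S)$.

Choose an end $q_i$ of $Q_i$, and let $p_i$ be the vertex of $N(D)$ on $Q_i$ closest to $q_i$. By Observation~\ref{obs:tree} and the pigeonhole principle, there are $i\neq j$ and an even $p_i$-$p_j$-path $J$ through $D$ such that
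\[\chi(q_i)+\|q_iQ_ip_i\|\equiv\chi(q_j)+\|q_jQ_jp_j\|\pmod2 .\]
Obtain $F'$ from $F$ by deleting the vertices of $q_iQ_ip_i-p_i$ and $q_jQ_jp_j-p_j$ and adding $J$. Then $F'$ is a frame of the same weight as $F$. Both frames contain $N(D)$ and the frame that we started with.

Pair the ends of each frame according to its components, and complete it to a cycle by Lemma~\ref{lem:routing}. In i), we can make both cycles even unless the second outcome holds. In ii), the paths of any completion lie in $\B(Z)$, so the parity of each cycle is the weight of its frame, which is $0$. The first cycle separates $D$ from all other vertices, and the second does the same for $D\setminus V(J)$. One of these two sets has odd size, so one of the cycles is bad.
\end{proof}

We draw two consequences. Put $\rho(m)=200(120m)^3$.

\begin{lemma}\label{lem:four}
Suppose that $H$ has no bad cycle and $r\ge\rho(m)$. Then every connected set that is cut off by at most $m$ vertices is cut off by at most four vertices.
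\end{lemma}
\begin{proof}
Let $T$ be a smallest set cutting off the given set, and let $L$ be the component of $H-T$ that contains the latter. Then $T=N(L)$, and $T$ is linked by~\eqref{eq:cutoff}. If $|T|\ge5$, then $(T,\emptyset,L)$ is a configuration. Lemma~\ref{lem:sealing}~i) gives a set $Z$ with $|Z|\le14m$ for which $\B(Z)$ is bipartite. Close the configuration. While its set $S$ does not shield $Z$, add a vertex of $Z\cap\beta(S)$ to $S$ and close again. In the end $|S|\le15m$, and Lemma~\ref{lem:sealing}~ii) gives a bad cycle, a contradiction.
\end{proof}

The second consequence lets us prescribe parts of the cycle. An \emph{attachment} to $H$ is a linear forest with at most $21$ components, each of length at least two, that meets $H$ exactly in its ends.

\begin{lemma}\label{lem:rooted}
For every $c\ge2000$ there is a $t\ge c+2$ such that the following holds. Let $H$ be a $c$-connected graph that has a separator of size $c$ and contains a bipartite subdivision of $K_t$. Then $H$ has a vertex $v$ such that every attachment $\Pi$ avoiding $v$ lies on a bad cycle of $H\cup\Pi$, provided that $H\cup\Pi$ is bipartite or $\oct(H)\ge200$.
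\end{lemma}
\begin{proof}
Put $k=c+44$, $r=200(8\cdot43k)^3$, and $t=r^2$. The subdivision contains a subdivided $r\times r$ grid whose rows and columns cross in branch vertices, and we use it as our mesh. Two branch vertices cannot be separated by fewer than $r$ vertices. So no set of fewer than $r$ vertices cuts off a branch vertex.

Let $T$ be a separator of size $c$, and choose $v$ in a component of $H-T$ without branch vertices. Let $\Pi$ be given, and let $E$ be its set of ends. We work in $H\cup\Pi$. There $T\cup E$ cuts off $v$ and all internal vertices of $\Pi$.

Given any set $Z$ with $|Z|\le14k$, we build a configuration as follows. Choose distinct branch vertices $b,b',b_1,\dots,b_5$ in $\B(Z)-E$, and five neighbours $v_1,\dots,v_5$ of $v$ that are not among them and not in $E$. Apply Proposition~\ref{prop:linked} to at most $27$ pairs in $H-v$. This gives a $b$-$b'$-path $Q$ containing $\Pi$ and $v_i$-$b_i$-paths $Q_i$, all six of them disjoint. If $\B(Z)$ has a proper colouring $\chi$, we can ensure that
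\[\|Q\|+\chi(b)+\chi(b')\equiv0\pmod2 .\]
This is automatic if $H\cup\Pi$ is bipartite, and otherwise we prescribe the parities.

Let $S$ be a closure of the set consisting of $T\cup E\cup\{b,b'\}\cup Z$ and of all vertices that an edge of $Q$ joins to $Z$. Then $|S|\le k+3|Z|$ and $b,b'\in S$, and $S$ cuts off $v$ by~\eqref{eq:cutoff}. Let $F$ consist of the non-trivial components of $Q-\beta(S)$. This is a frame containing $\Pi$. Since $b_i$ is not cut off by $S$, each path $vv_iQ_ib_i$ meets $S$. Let $L$ consist of the vertices of these five paths before their first vertices in $S$. Then $(S,F,L)$ is a configuration.

Apply Lemma~\ref{lem:sealing}~i) to the configuration for $Z=\emptyset$. We are done unless $\B(Z)$ has a proper colouring $\chi$ for some $Z$ with $|Z|\le14k$. Consider the configuration for this $Z$. No edge of $Q$ joins $Z$ to $\beta(S)$. Hence $Q$ arises from $F$ by adding paths through $\beta(S)$ with ends in $S\setminus Z$, and the ends of $F$ lie in $S\setminus Z$ too. By Lemma~\ref{lem:closed}~iv), all these ends lie in $\B(Z)$, so the added paths have weight $0$. Thus $\omega_\chi(F)=\|Q\|+\chi(b)+\chi(b')=0$, and Lemma~\ref{lem:sealing}~ii) applies with $43k$ in place of $k$.
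\end{proof}

\section{Cycles through prescribed vertices}\label{sec:stability}

We shall need a cycle through a minimum separator that avoids a bounded set of vertices. This is slightly more than Proposition~\ref{prop:fan} provides. The next lemma shows that the only obstacle resembles a complete bipartite graph.

\begin{lemma}\label{lem:stability}
Let $s\ge1$ and $k\ge1000s$, let $H$ be $k$-connected, and let $T\subseteq V(H)$ with $|T|\le k+s$. Then some cycle contains $T$, or there is a set $Y^*$ of at most $k+200s$ vertices such that at least $k-200s$ vertices of $T$ lie in distinct components of $H-Y^*$.
\end{lemma}
\begin{proof}
Call the vertices of $T$ \emph{terminals}. Let $C$ be a cycle with as many terminals as possible, and suppose that it misses a terminal $x$. By Proposition~\ref{prop:fan}, it has at least $k$ terminals, and there is an $x$-$V(C)$-fan $F_x$ with $k$ legs. Let $Y$ be its set of ends. An \emph{improvement} is a cycle containing $x$ and all terminals of $C$. There is no improvement.

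Between any two consecutive vertices of $Y$ on $C$ there is a terminal, as otherwise a detour through $F_x$ would be an improvement. So $C-Y$ has $k$ components, which we call \emph{arcs}. An arc is \emph{light} if it has exactly one terminal, and \emph{heavy} otherwise. There are at most $s$ heavy arcs, and together they have at most $2s$ terminals.

\begin{claim}
After rerouting the light arcs, we may assume that each terminal $t$ on a light arc has a $t$-$Y$-fan $F_t$ with at least $k-3s$ legs that contains this arc, and that the graphs $F_t-Y$, the graph $F_x-Y$, and the heavy arcs are pairwise disjoint.
\end{claim}
\begin{claimproof}
We treat the light arcs one by one. Let $t$ be the terminal of the next arc $I$, which lies between $y,y'\in Y$. Let $X$ consist of all vertices outside $I$ on $C$, on $F_x$, and on the fans found so far. By Proposition~\ref{prop:fan}, there is a $t$-$X$-fan with $k$ legs whose ends include $y$ and $y'$. Reroute $C$ along these two legs in place of $I$. The new arc is light by the choice of $C$. Let $J$ be another leg and $u$ its end.

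Suppose that $u$ lies in $F_x-Y$. Then $F_x$ contains a path from $u$ via $x$ to one of $y,y'$, say $y'$. Using $J$ and this path instead of the leg to $y'$ gives an improvement.

Suppose that $u$ lies on another light arc, or in $F_{t'}-Y$ for an earlier terminal $t'$. By extending $J$ inside $F_{t'}$, we may assume the former. Orient $C$ so that $u$ does not come after the terminal of its arc. Let $y_1$ and $y_2$ be the last vertices of $Y$ before $t$ and before $u$. Delete the edges and internal vertices of $y_1Ct$ and $y_2Cu$, and add $J$ and the $y_1$-$y_2$-path in $F_x$. This is an improvement.

Finally, suppose that two legs end on a subpath of a heavy arc that has no internal terminal. We can insert $t$ between their ends and replace the arc of $t$ by the $y$-$y'$-path in $F_x$, again an improvement. The heavy arcs are covered by at most $3s$ such subpaths. So at least $k-3s$ legs end in $Y$, and we let them form $F_t$.
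\end{claimproof}

Call $y\in Y$ \emph{poor} if it is missed by more than $k/10$ of these fans. At most $30s$ vertices are poor. A light arc is \emph{free} if neither of its two neighbours on $C$ is poor. The number $n$ of free arcs is at least $k-61s$. Let $T'$ consist of $x$ and the terminals of the free arcs, so $|T'|=n+1$.

Deleting the free arcs from $C$ leaves a linear forest $R$ that contains $Y$ and has $n$ components. Its ends lie in $Y$ and are not poor. Cut the non-trivial components of $R$ at the vertices of $T\cup Y$ into subpaths, called \emph{segments}. As $R$ contains at most $61s$ arcs and at most $62s$ terminals, there are at most $123s$ segments. For $t\in T'$, let $D_t$ be the component of $H-V(R)$ that contains $F_t-Y$.

\begin{claim}
The components $D_t$ are distinct. No segment has two distinct vertices $u,u'$ with $u\in N(D_t)$ and $u'\in N(D_{t'})$ for distinct $t,t'\in T'$.
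\end{claim}
\begin{claimproof}
Suppose that the first statement fails. A shortest path in $H-V(R)$ between two of the graphs $F_t-Y$ with $t\in T'$ extends to a path between their terminals, using one leg of each fan. Together with $R$ and the other vertices of $T'$, this path forms a linear forest. It has $n$ components with both ends in $Y$ and $n$ components with both ends in $T'$.

Suppose instead that only the second statement fails. Join $t$ to $u$ via $D_t$ and $t'$ to $u'$ via $D_{t'}$, in each case using the interior of at most one leg. Add these paths and the other vertices of $T'$ to $R$, and remove the part of the segment between $u$ and $u'$. This linear forest has $n-1$ components of each of the two kinds above, and two components with one end in $Y$ and one in $T'$.

In both cases the forest contains $x$ and all terminals of $C$. Say that an end $t\in T'$ \emph{sees} an end $y\in Y$ if $F_t$ has a leg to $y$ whose interior avoids the forest. Each end in $T'$ sees all but at most $3s+1$ ends in $Y$. Each end in $Y$ is seen by all but at most $k/10+2$ ends in $T'$. Both numbers are less than $n/2-2$.

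Fix one end of each component of the first two kinds. By Hall's theorem, we can join these components in pairs, one of each kind, by legs between the fixed ends. We obtain $n$ or $n+1$ disjoint paths, each from $Y$ to $T'$. Define a digraph on these paths, with an edge from $P$ to $P'$ if the last vertex of $P$ sees the first vertex of $P'$. By Proposition~\ref{prop:ham}~i), it has a directed Hamiltonian cycle, and this yields an improvement.
\end{claimproof}

A bipartite graph without two disjoint edges has a vertex that meets all its edges. So for each segment, at most one of its vertices has a neighbour in $\bigcup_tD_t$, or only one $D_t$ has a neighbour on it. In the first case we add that vertex, if there is one, to $Y$. In the second case we remove $t$ from $T'$. Let $Y^*$ be the enlarged set. Then $|Y^*|\le k+123s$, and at least $k-184s$ of the sets $D_t$ are components of $H-Y^*$.
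\end{proof}

\section{Cycle-conformal graphs of large treewidth}\label{sec:large}

\begin{theorem}\label{thm:large}
There is a constant $w$ such that every reduced, matching covered, cycle-conformal graph of treewidth greater than $w$ is complete or has a biclique piece of order at least $9$.
\end{theorem}
\begin{proof}
Let $c=10^5$ and let $t$ be given by Lemma~\ref{lem:rooted}. Two further absolute constants $s_1\le s_2$ will be defined after Claim~\ref{cl:separator}. We take $m$ sufficiently large in terms of all these. By Lemma~\ref{lem:bipmesh}, we can choose $w$ so that treewidth greater than $w$ forces a bipartite $\rho(m+4)$-mesh. Let $G$ be as in the statement, and fix such a mesh in $G$.

\paragraph{The core.}
Let $K$ be the set of vertices that are not cut off by any set of at most $m$ vertices. We call the components of $G-K$ \emph{bridges}.

\begin{claim}\label{cl:core}
Each bridge has at most four neighbours, and no bridge is of the form $\beta(U)$. In particular, $|K|>m$.
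\end{claim}
\begin{claimproof}
Every connected subset of $V(G)\setminus K$ is cut off by at most four vertices. This follows by adding one vertex at a time: by~\eqref{eq:cutoff}, the enlarged set is cut off by at most $m+4$ vertices, and Lemma~\ref{lem:four} applies. So a bridge $D$ is cut off by a set $T$ with $|T|\le4$. The component of $G-T$ containing $D$ avoids $K$, and so it equals $D$. Thus $N(D)\subseteq T$. Unlike every set $\beta(U)$, the bridge $D$ is disjoint from $\beta(T)$. If $|K|\le m$, then $\beta(K)$ would be a bridge.
\end{claimproof}

\begin{claim}\label{cl:extend}
Let $U\subseteq K$ with $1\le|U|\le8$. There is a map $\chi\colon U\to\mathbb Z_2$ such that every frame $F$ for $U$ lies on a cycle $C$ of parity $\omega_\chi(F)$ with $V(C)\setminus\beta(U)=V(F)\cup U$.
\end{claim}
\begin{claimproof}
Every set of at most $m$ vertices that shields $U$ contains $U$. So $U$ is closed, and we can grow three sprouts at each of its vertices. This results in a closed set of size at most $32$, for which we take the map $\chi'$ from Lemma~\ref{lem:routing}~i). At each $u\in U$, two sprouts agree in the sum of their length and the value of $\chi'$ at their tip. Let $\chi(u)$ be this sum. Add one of the two sprouts to $F$ if $u$ is an end of $F$, and add both if $u\notin V(F)$. A completion now gives $C$.
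\end{claimproof}

\begin{claim}\label{cl:bridges}
Each bridge has even order, and there is an even path through it. All bridges have the same neighbourhood.
\end{claim}
\begin{claimproof}
Let $D$ be a bridge. Claim~\ref{cl:extend} with $U=N(D)$ and the empty frame gives an even cycle that leaves $D$ as a component. So $|D|$ is even. If $|N(D)|\ge3$, then Observation~\ref{obs:tree} gives an even path through $D$. Otherwise $N(D)=\{u,v\}$, as $G$ is $2$-connected. The graph $G[D\cup\{u,v\}]+uv$ is $2$-connected, and it is not bipartite since $G$ is reduced. An odd cycle containing $uv$ gives the even path.

Let $J$ and $J'$ be even paths through distinct bridges $D$ and $D'$. Apply Claim~\ref{cl:extend} to $U=N(D)\cup N(D')$. A frame that meets $D$ exactly in the interior of $J$ has weight $1$, as otherwise it lies on a bad cycle. So $J$ has weight $1$, and by symmetry so does $J'$. Moreover, every path of weight $1$ through $D'$ has the same ends as $J$, since otherwise its union with $J$ would be a frame of weight $0$. This applies to $J'$.

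If $D'$ had a third neighbour $x$, we could join $x$ to the interior of $J'$ within $D'$. This would give two paths through $D'$, from $x$ to the ends of $J'$, whose weights add up to $1$. One of them would have weight $1$, which is impossible. Hence $N(D')\subseteq N(D)$, and the reverse inclusion follows by symmetry.
\end{claimproof}

Let $Z_0$ be the common neighbourhood of the bridges, with $Z_0=\emptyset$ if there are none, and put $\Gamma=G[K]$. By Claim~\ref{cl:bridges},
\begin{equation}\label{eq:bridge}
\text{if $J$ is an even path through a bridge, no even cycle of $\Gamma\cup J$ contains $J$ and $Z_0$.}
\end{equation}

The graph $\Gamma$ is $(m-4)$-connected. Indeed, let $S\subseteq K$ with $|S|<m-4$. The non-empty set $K\setminus(S\cup Z_0)$ lies in one component of $G-(S\cup Z_0)$, and this component meets no bridge. Each $z\in Z_0\setminus S$ is joined to it by a path avoiding $S\cup(Z_0\setminus\{z\})$, and such a path cannot enter a bridge.

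\paragraph{Odd cycles in the core.}
We next show that the core is either very close to bipartite or very far from it.

\begin{claim}\label{cl:gap}
Let $H=\Gamma$, or let $Z_0=\emptyset$ and $H=\Gamma-V(P)$ for a path $P$ whose ends each have at least two neighbours in $H$. If $\tau=\oct(H)\ge17$, then $H$ is not $200\tau$-connected.
\end{claim}
\begin{claimproof}
Suppose that it is. Let $H-X$ be bipartite with $|X|=\tau$, and colour it properly. Give each vertex of $X$ a colour that differs from the colours of at least half of its neighbours in $H-X$. The bichromatic edges form a $99\tau$-connected spanning subgraph $H_0$. If $P$ is present, extend it to a path $\Pi$ with two distinct ends in $H$, and otherwise let $\Pi$ be empty.

The monochromatic edges cannot be covered by $16$ vertices, so nine of them are disjoint. Five of these lie in one class, say the white one, and three of those five, $e_1,e_2,e_3$, avoid $\Pi$. For $0\le j\le3$, Corollary~\ref{cor:cycle} gives a cycle $C_j$ that contains $\Pi$, the edges $e_1,\dots,e_j$, and $X\cup Z_0$, and whose other edges lie in $H_0$.

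The parity of $C_j$ alternates with $j$, so $C_j$ and $C_{j+2}$ are even for some $j$. The number of white minus the number of black vertices on $C_j$ grows by one with $j$. Hence one of $H-V(C_j)$ and $H-V(C_{j+2})$ has colour classes of different sizes. This graph has no monochromatic edge, and it is a union of components of what the cycle leaves in $G$. So the cycle is not conformal, a contradiction.
\end{claimproof}

We distinguish two cases for the remainder of the proof.

In the \emph{odd case}, $\oct(\Gamma)\ge17$. Then $\oct(\Gamma)>(m-4)/200$ by Claim~\ref{cl:gap}. By~\eqref{eq:bridge} and Corollary~\ref{cor:cycle} there are no bridges, so $G=\Gamma$. We put $Z=\emptyset$ and $\Gamma_0=\Gamma$.

In the \emph{even case}, $\Gamma-X$ is bipartite for some $X$ with $|X|\le16$. We colour $\Gamma$ as in the proof of Claim~\ref{cl:gap}, let $\Gamma_0$ be the spanning subgraph of bichromatic edges, and put $Z=X\cup Z_0$. Then $|Z|\le20$, and $\Gamma_0$ has connectivity at least $m/3$.

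In both cases let $\Lambda=\Gamma-Z=\Gamma_0-Z$, and let $\kappa\ge m-24$ be its connectivity. Every neighbour of $V(\Lambda)$ in $G$ lies in $Z$. Therefore
\begin{equation}\label{eq:nobad}
\text{if an even cycle $C\subseteq\Gamma$ contains $Z$, then $\Lambda-V(C)$ has a perfect matching.}
\end{equation}
If $\Lambda$ is complete, then we are in the odd case and $G$ is complete. So we assume that $\Lambda$ is not complete.

\paragraph{Separators of the core.}
The next three claims show that $\Lambda$ is close to a complete bipartite graph.

\begin{claim}\label{cl:width}
The treewidth of $\Lambda$ is less than $\kappa^d$, for an absolute constant $d\in\mathbb N$.
\end{claim}
\begin{claimproof}
By Lemma~\ref{lem:bipmesh}, it suffices to exclude a bipartite $\rho(\kappa+20)$-mesh in $\Lambda$. Suppose that there is one, and define $\beta$ in $G$ with respect to this mesh. If $T$ is a minimum separator of $\Lambda$, then $T\cup Z$ cuts off some component $L$ of $\Lambda-T$. By Lemma~\ref{lem:four}, a set $T'$ of at most four vertices cuts off $L$. But $\Lambda-T'$ is connected and contains both $L$ and a row, a contradiction.
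\end{claimproof}

A \emph{reserve} is a set $R\subseteq V(\Lambda)$ obtained by choosing $50$ neighbours in $\Gamma_0$ for each vertex of $Z$. Thus $|R|\le1000$. Let $P$ be a path in $\Lambda-R$ whose ends each have at least $c$ neighbours in $H=\Lambda-V(P)$. We can extend $P$ and each vertex of $Z$ by two edges of $\Gamma_0$ to obtain an attachment to $H$, and this can be done while avoiding any four given vertices of $H$. We call the result an \emph{attachment for $P$}.

\begin{claim}\label{cl:paths}
Let $W\subseteq\Lambda$ be a bipartite subdivision of $K_t$, let $R$ be a reserve, and let $P$ be a path in $\Lambda-(V(W)\cup R)$. Then $H=\Lambda-V(P)$ is $(c+1)$-connected, and each end of $P$ has at least $c$ neighbours in $H$. In the odd case, $\oct(H)\ge200$.
\end{claim}
\begin{claimproof}
We use induction on $|V(P)|$. The claim holds for the empty path, as $m$ is large. If $P$ is non-empty, then adding either end of $P$ to $H$ gives a $(c+1)$-connected graph by induction. So $H$ is $c$-connected, and the ends have enough neighbours. In the odd case, induction gives $\oct(H)\ge199$, and Claim~\ref{cl:gap} excludes equality.

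Suppose that $H$ is not $(c+1)$-connected. Then it has a separator of size $c$. Take the vertex $v$ from Lemma~\ref{lem:rooted} and an attachment $\Pi$ for $P$ that avoids $v$. In the even case $H\cup\Pi\subseteq\Gamma_0$ is bipartite. So in both cases $H\cup\Pi$ has a bad cycle containing $\Pi$, contrary to~\eqref{eq:nobad}.
\end{claimproof}

\begin{claim}\label{cl:separator}
For every $s$ there is an $s'\ge s$, independent of $m$, such that the following holds if $m$ is large enough. Let $T$ be a separator of $\Lambda$ with $|T|\le\kappa+s$ and $|V(\Lambda)\setminus T|\ge s'$. Then there is a set $Y$ of at most $\kappa+s'$ vertices such that at least $\kappa-s'$ vertices of $T$ lie in distinct components of $\Lambda-Y$.
\end{claim}
\begin{claimproof}
We find a set $U$, of size bounded by an absolute constant, such that no cycle of $\Lambda-U$ contains $T\setminus U$. Lemma~\ref{lem:stability}, applied to $\Lambda-U$ with the parameters $\kappa-|U|$ and $s+|U|$, then gives a set $Y^*$, and $Y=Y^*\cup U$ is as required.

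\smallskip
\emph{Case 1: $\Lambda-T$ has a subgraph $\Lambda'$ of minimum degree at least $\sqrt\kappa$.}
Put $h=\kappa^d$. We first find a subgraph of $\Lambda'$ with $n\le3h$ vertices and at least $n\sqrt\kappa/6$ edges. If $\Lambda'$ itself is too large, use Claim~\ref{cl:width} to take a nice tree-decomposition of $\Lambda'$ with bags of size at most $h$. Consider a lowest node below which at least $h$ vertices have been forgotten. These vertices form a set $X'$ with $h\le|X'|\le2h$, whose neighbours in $\Lambda'$ lie in the bag of that node. The set $X'$ and this bag induce the desired subgraph.

Pass to a bipartite subgraph with at least half of the edges. For large $\kappa$, Proposition~\ref{prop:KP} applies to it with $\varepsilon=1/(4d)$. So $\Lambda-T$ contains a bipartite subdivision $W$ of $K_t$ of bounded size. Choose vertices $a,b$ in distinct components of $\Lambda-T$ and a reserve $R$, and put $U=V(W)\cup\{a,b\}\cup R$. If a path $P$ in $\Lambda-U$ contained $T\setminus U$, then $T\cap R$ would separate $a$ from $b$ in $\Lambda-V(P)$. This contradicts Claim~\ref{cl:paths}.

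\smallskip
\emph{Case 2: $\Lambda-T$ has no such subgraph.}
Call a vertex of $\Lambda-T$ \emph{low} if its degree in $\Lambda-T$ is less than $4\sqrt\kappa$. Every component has a low vertex, and at least half of all vertices of $\Lambda-T$ are low. We may assume that $s'\ge2t^2+4$. Choose low vertices $a,b$ in distinct components, and a set $A_0$ of $t^2$ further low vertices. A low vertex has at most $s+4\sqrt\kappa$ non-neighbours in $T$. So there is a set $T_0\subseteq T$ of $t$ common neighbours of $A_0\cup\{a,b\}$. The edges between $T_0$ and $A_0$ contain a bipartite subdivision of $K_t$. Choose a reserve $R$ disjoint from $T_0\cup A_0\cup\{a,b\}$, and let $U$ be the union of these two sets.

Suppose that a path $P$ in $\Lambda-U$ contains $T\setminus U$. Claim~\ref{cl:paths} applies to $H=\Lambda-V(P)$. Fix an edge $e$ between $T_0$ and $A_0$, and an attachment $\Pi$ for $P$ that avoids $a$, $b$, and the ends of $e$. Apply Corollary~\ref{cor:cycle} to $H-\{a,b\}$ and the linear forest formed by $\Pi$, $e$, and $R$. In the odd case we have $q=4$ and can prescribe the parity. In the even case $q\le1044$ and the cycle lies in $\Gamma_0$. So there is an even cycle $C$ that avoids $a$ and $b$ and contains $\Pi$, $R$, and an edge between $T_0$ and $A_0$. Choose such a cycle with as many vertices of $T_0$ as possible.

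Suppose that $C$ misses some $y\in T_0$. If it also misses some $x\in A_0$, replace an edge $y'x'$ of $C$ with $y'\in T_0$ and $x'\in A_0$ by the path $y'xyx'$. Otherwise, cut $C$ at the vertices of $T_0\cup R$ and the ends of $\Pi$ into at most $t+1042$ subpaths. One of them contains three vertices of $A_0$, so it is not a component of $\Pi$. Two of the three, $x$ and $x'$, have even distance on it, and we replace the path between them by $xyx'$. Both replacements contradict the choice of $C$. Hence $C$ contains $T\cup Z$.

Let $D$ be the component of $G-V(C)$ containing $a$. Then $D\subseteq V(\Lambda)$, $b\notin D$, and $T_0\subseteq N(D)$. By~\eqref{eq:nobad}, $|D|$ is even. Orient $C$, and for $y\in T_0$ let $y^+$ be the next vertex of $N(D)$ on $C$. The paths $yCy^+$ have disjoint interiors, so at least five of them have no internal vertex in $Z$. By Observation~\ref{obs:tree}, two of these five, $y_1Cy_1^+$ and $y_2Cy_2^+$, have the same parity and admit an even $y_1^+$-$y_2^+$-path $J$ through $D$. Replace these two subpaths of $C$ by $J$ and $y_1by_2$. The result is an even cycle that contains $Z\cup N(D)$ and an odd number of vertices of $D$. This contradicts~\eqref{eq:nobad}.
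\end{claimproof}

Let $s_1$ be the constant $s'$ for $s=0$, and let $s_2$ be the one for $s=s_1$. Let $T$ be a minimum separator of $\Lambda$.

Suppose that $|V(\Lambda)\setminus T|<s_1$. Then all degrees in $\Lambda$ exceed $|V(\Lambda)|-s_1$, so $\Lambda$ is not bipartite and hence $\Lambda=G$. For non-adjacent vertices $a,b$, the graph $G-\{a,b\}$ has a Hamiltonian cycle by Proposition~\ref{prop:ham}~i). This cycle is bad, which is impossible.

So Claim~\ref{cl:separator} applies to $T$ and gives a set $Y$. It applies again to the separator $Y$ and gives a set $Y'$. Both sets have at most $\kappa+s_2$ vertices. The graph $\Lambda-Y$ has at least $\kappa-s_2$ components, and there is a set $Y_1\subseteq Y$ of at least $\kappa-s_2$ vertices in distinct components of $\Lambda-Y'$. In particular, $|Y\setminus Y_1|\le2s_2$.

Each component $D$ of $\Lambda-Y$ has at least $\kappa$ neighbours in $Y$. Two of them lie in $Y_1$, so $D$ meets $Y'$. As this holds for all components, $|D\cap Y'|\le2s_2+1$. A component of $D-Y'$ would have at most one neighbour in $Y_1$, and thus at most $4s_2+2<\kappa$ neighbours in $\Lambda$. Hence $D\subseteq Y'$, and we conclude that
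\[|V(\Lambda)|\le2\kappa+2s_2 .\]
The set $Y_1$ is independent, and so is any set with one vertex from each component of $\Lambda-Y$. Therefore $\oct(\Lambda)\le4s_2$. Since $m$ is large, this rules out the odd case.

\paragraph{The biclique piece.}
We are in the even case, and $|V(\Gamma)|\le3\kappa$. Let $A$ and $B$ be the colour classes of $\Gamma_0$. Some cycle of $\Gamma_0$ contains $Z$, so $|A|=|B|$ by~\eqref{eq:nobad}. Every vertex outside $Z$ has degree at least $\kappa\ge\frac23|A|$ in $\Gamma_0$. By Proposition~\ref{prop:ham}~ii), the graph $\Gamma_0-\{a,b\}$ has a Hamiltonian cycle $C$ for all $a\in A$ and $b\in B$. If one of $a,b$ lies outside $Z_0$, then a perfect matching of $G-V(C)$ can only match it to the other. So $ab\in E(G)$ unless both $a$ and $b$ lie in $Z_0$.

It remains to locate $Z_0$ and the monochromatic edges of $\Gamma$. In each of the following arguments, we use Corollary~\ref{cor:cycle} to extend a linear forest by edges of $\Gamma_0$ to a cycle containing $Z$.

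Suppose that there is a bridge. An even path through it has ends of different colours, since otherwise it extends to an even cycle, contrary to~\eqref{eq:bridge}. By Observation~\ref{obs:tree}, the set $Z_0$ thus has at most two vertices of each colour. Such a path together with a monochromatic edge would also extend to an even cycle. So there is no monochromatic edge.

Suppose that there is no bridge. Two edges inside the same colour class would extend to an even cycle that covers different numbers of vertices of $A$ and $B$, contrary to~\eqref{eq:nobad}. So each class contains at most one edge.

In both situations there are distinct $a_1,a_2\in A$ and $b_1,b_2\in B$ that include $Z_0$ and the ends of all monochromatic edges. Then $(A\setminus\{a_1,a_2\},B\setminus\{b_1,b_2\})$ is a biclique piece of order at least $\kappa-2\ge9$.
\end{proof}

The results from the introduction now follow. We take $w\ge4$ as in Theorem~\ref{thm:large}.

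\begin{proof}[Proof of Theorem~\ref{thm:structure}]
All graphs constructed as described are matching covered and cycle-conformal, by Lemmas~\ref{lem:sum} and~\ref{lem:inflate}. Conversely, let $G$ be matching covered and cycle-conformal, not complete, and of treewidth greater than $w$. By Theorem~\ref{thm:large}, it is reducible or has a biclique piece of order at least $9$. By the same two lemmas, it arises by one of the operations from smaller matching covered, cycle-conformal graphs. We conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We reject graphs without a perfect matching. By Proposition~\ref{prop:cover}, it then suffices to treat a matching covered graph $G$. We apply the first of the following rules that fits.
\begin{enumerate}
\item If $G$ is complete, accept.
\item If $G$ is reducible, write it as an edge sum of $G_1$ and $G_2$, and accept if and only if the algorithm accepts both.
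\item If $G$ has a biclique piece of order at least $9$, delete one vertex from each of its two sets and continue with the resulting graph.
\item If $G$ has treewidth greater than $w$, reject.
\item Otherwise decide the problem on a tree-decomposition of width at most $w$.
\end{enumerate}
The rules are correct by Lemmas~\ref{lem:sum} and~\ref{lem:inflate} and Theorem~\ref{thm:large}.

Reducibility is tested by trying all pairs of vertices. A biclique piece $(A,B)$ is determined by $a_1,a_2,b_1,b_2$ and one edge between $A$ and $B$, so there are polynomially many candidates. For fixed $w$, Bodlaender's algorithm~\cite{Bod} finds in linear time a tree-decomposition of width at most $w$, or reports that there is none.

Cycle-conformality is expressible in monadic second-order logic with quantification over edge sets. Indeed, a cycle is even if and only if its edge set is a union of two matchings, and it is conformal if and only if some matching covers exactly the vertices not on it. By Courcelle's theorem~\cite{Cou}, such properties are decidable in linear time on graphs of bounded treewidth. This handles rule~v).

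In rule~ii) we have $|V(G_1)|+|V(G_2)|=|V(G)|+2$, and all graphs that occur have at least four vertices. So every application of a rule decreases the sum of $|V(H)|-3$ over the graphs $H$ still to be processed. There are thus fewer than $|V(G)|$ applications.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connected}]
The graphs $K_{2n}$ and $K_{n,n}$ are clearly cycle-conformal. An even cycle of $K_{n,n}^+$ uses both or neither of the added edges, so it leaves equally many vertices in the two classes and is conformal.

Conversely, let $G$ be $(w+1)$-connected, matching covered, cycle-conformal, and not complete. Then $G$ is reduced and has treewidth greater than $w$, so it has a biclique piece $(A,B)$ of order at least $9$. As $G$ is $5$-connected, $V(G)=A\cup B\cup\{a_1,a_2,b_1,b_2\}$. Each graph $G-\{a_i,b_j\}$ is Hamiltonian, so $a_ib_j\in E(G)$. The only other possible edges are $a_1a_2$ and $b_1b_2$, and a perfect matching uses both or neither. Hence $G$ is $K_{n,n}$ or $K_{n,n}^+$.
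\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that cycle-conformal graphs can be recognised in polynomial time, and we have described them up to their members of bounded treewidth. Two directions remain open.

\paragraph{Graphs of small treewidth.}
The odd wheels, the odd prisms, and the even M\"obius ladders are cycle-conformal~\cite{DPDK,GK}, and they belong to the basic graphs of type~ii) in Theorem~\ref{thm:structure}. By Theorem~\ref{thm:large}, so does every $3$-connected, cubic, cycle-conformal graph. We expect the least valid value of $w$ to be small. An explicit list of the basic graphs would determine it and should lead to a practical algorithm.

\paragraph{Odd cycles.}
Gorsky and Kuske~\cite{GK} propose to study the factor-critical graphs in which every odd cycle is conformal. Our proof does not transfer directly, because the analogue of Lemma~\ref{lem:four} is false. If a new vertex is joined to any subset of $V(K_{n,n})$ that meets both colour classes, then all odd cycles of the resulting graph are conformal. It would be interesting to know whether the class proposed in~\cite{GK} can also be recognised in polynomial time.

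\begin{thebibliography}{99}
\small

\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25 (1996), 1305--1317.

\bibitem{CC} C. Chekuri and J. Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM} 63 (2016), Article 40.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s. A note on Hamiltonian circuits. \emph{Discrete Math.} 2 (1972), 111--113.

\bibitem{Cou} B. Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85 (1990), 12--75.

\bibitem{DPDK} A.~Y. Dalwadi, K.~R.~S. Pause, A.~A. Diwan, and N. Kothari. Planar cycle-extendable graphs. \emph{Discrete Math. Theor. Comput. Sci.} 27:2 (2025), \#13.

\bibitem{Dir} G.~A. Dirac. In abstrakten Graphen vorhandene vollst\"andige 4-Graphen und ihre Unterteilungen. \emph{Math. Nachr.} 22 (1960), 61--85.

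\bibitem{GGRSV} J. Geelen, B. Gerards, B. Reed, P. Seymour, and A. Vetta. On the odd-minor variant of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B} 99 (2009), 20--29.

\bibitem{GH} A. Ghouila-Houri. Une condition suffisante d'existence d'un circuit hamiltonien. \emph{C. R. Acad. Sci. Paris} 251 (1960), 495--497.

\bibitem{GK} M. Gorsky and C. Kuske. On non-planar, cycle-conformal graphs. arXiv:2602.07331, 2026.

\bibitem{GZ} X. Guo and F. Zhang. Reducible chains of planar 1-cycle resonant graphs. \emph{Discrete Math.} 275 (2004), 151--164.

\bibitem{Har} J. Harant. On paths and cycles through specified vertices. \emph{Discrete Math.} 286 (2004), 95--98.

\bibitem{KR} K. Kawarabayashi and B. Reed. Highly parity linked graphs. \emph{Combinatorica} 29 (2009), 215--225.

\bibitem{KP} A. Kostochka and L. Pyber. Small topological complete subgraphs of ``dense'' graphs. \emph{Combinatorica} 8 (1988), 83--86.

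\bibitem{Marx} D. Marx. Parameterized graph separation problems. \emph{Theoret. Comput. Sci.} 351 (2006), 394--406.

\bibitem{MSW} D. Marx, P. Seymour, and P. Wollan. Rooted grid minors. \emph{J. Combin. Theory Ser. B} 122 (2017), 428--437.

\bibitem{MM} J. Moon and L. Moser. On Hamiltonian bipartite graphs. \emph{Israel J. Math.} 1 (1963), 163--165.

\bibitem{Per} H. Perfect. Applications of Menger's graph theorem. \emph{J. Math. Anal. Appl.} 22 (1968), 96--111.

\bibitem{Reed} B. Reed. Mangoes and blueberries. \emph{Combinatorica} 19 (1999), 267--296.

\bibitem{RST} N. Robertson, P. Seymour, and R. Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory Ser. B} 62 (1994), 323--348.

\bibitem{Tho88} C. Thomassen. On the presence of disjoint subgraphs of a specified type. \emph{J. Graph Theory} 12 (1988), 101--111.

\bibitem{Tho01} C. Thomassen. The Erd\H{o}s--P\'osa property for odd cycles in graphs of large connectivity. \emph{Combinatorica} 21 (2001), 321--333.

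\bibitem{WM} M.~E. Watkins and D.~M. Mesner. Cycles and connectivity in graphs. \emph{Canad. J. Math.} 19 (1967), 1319--1328.

\bibitem{ZWYNC} S. Zhang, X. Wang, J. Yuan, C.~T. Ng, and T.~C.~E. Cheng. On cycle-nice claw-free graphs. \emph{Discrete Math.} 345 (2022), 112876.

\end{thebibliography}

\end{document}
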